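\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Salem polynomials of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that McKee and Smyth's list of Salem polynomials of length $6$ is complete, without assuming Lehmer's Conjecture.
For every $\ell\ge5$ we show that the Salem polynomials of length $\ell$ form finitely many computable families, and that the largest number of parameters in a family is exactly $\lfloor\ell/4\rfloor$ for even $\ell$ and $\lfloor(\ell-3)/4\rfloor$ for odd $\ell$.
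We find the six infinite families of length $7$, and describe explicitly almost all Salem polynomials of each length divisible by $4$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Write $\D$ for the open unit disc, $\T$ for the unit circle, and $\N=\{0,1,2,\dots\}$.
A real algebraic integer greater than $1$ is a \emph{Pisot number} if its other conjugates lie in $\D$, and a \emph{Salem number} if they lie in $\D\cup\T$ but not all in $\D$.
Multiplying the minimal polynomial of such a number by any product of cyclotomic polynomials, possibly empty, gives a \emph{Pisot polynomial} or a \emph{Salem polynomial}, respectively.
The \emph{length} of $P=\sum c_jz^j$ is $L(P)=\sum|c_j|$, and the \emph{shortness} of a Salem number is the least length of one of its Salem polynomials. It is always at least $5$.

Put $P^*(z)=z^{\deg P}P(1/z)$. Every Salem polynomial $f$ has $f^*=\pm f$, and we change the sign of $f$ when necessary so that $f(0)=1$.
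Zeros are counted with multiplicity.
By Kronecker's theorem, a polynomial $f=\pm f^*\in\Z[z]$ with $f(0)=1$ is a Salem polynomial if and only if
\begin{equation}\label{E-crit}
f\text{ has exactly one zero }x\text{ in }\D,\qquad x>0,\qquad x+1/x\notin\Z.
\end{equation}

\subsection{Salem polynomials of length 6}
McKee and Smyth \cite[Theorems 1 and 2]{MS} found all $17$ Salem polynomials of length $5$.
They showed that those of length $6$ consist of $12$ infinite families, of Salem's shape $z^nP(z)\pm P^*(z)$, and finitely many sporadic examples.
Their computer search produced the $126$ sporadic examples with Salem number at least $1.01$, leaving open whether there are any others.

\begin{theorem}\label{T-6}
The Salem number of every Salem polynomial of length $6$ exceeds $1.01$.
Hence, by the computation in \cite{MS}, there are exactly $126$ sporadic Salem polynomials of length $6$, and Lehmer's number $1.17628\dots$ is the smallest Salem number of shortness at most $6$.
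\end{theorem}

General bounds in terms of the number of terms fall far short of this.
Dobrowolski's \cite{Dob06} gives $1+10^{-66}$, and a recent bound of Chen, quoted in \cite[Section 1.5]{Rubin}, gives about $1+2\cdot10^{-8}$.
For irreducible polynomials Mignotte's bound $2^{1/(2L)}$ \cite{Mig} would suffice. The difficulty lies in the cyclotomic factor, which might account for nearly all of the degree.

\subsection{Salem polynomials of arbitrary length}
For length $\ell>6$, the search in \cite[Section 4]{MS}, which builds on \cite{EM}, can be obstructed by Pisot or Salem numbers of shortness below $\ell/2$.
To treat all lengths we allow families with several parameters.
With $y=(y_1,\dots,y_r)$, call
\[
F(z,y)=\sum_{j=0}^k c_jz^{e_j}y^{\alpha_j}
\]
a \emph{generator of rank $r$} if the $c_j$ are nonzero integers with $c_0=1$, if $0=e_0<e_1<\dots<e_k$, and if the vectors $\alpha_j\in\N^r$ span $\R^r$ and satisfy $0=\alpha_0\le\alpha_1\le\dots\le\alpha_k$ in each coordinate.
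It generates the \emph{family of rank $r$}
\[
F_n(z)=F(z,z^{n_1},\dots,z^{n_r})\qquad(n\in\N^r).
\]
These polynomials are distinct, and all have the nonzero coefficients $c_0,\dots,c_k$. A family of rank $0$ is a single polynomial.

A polynomial in $y$ is \emph{stable} if it has no zero in $\D^r$.
We call $P(z)=F(z,0)$ the \emph{initial block} of $F$, and say that the generator $F$ is \emph{stable} if $F(\zeta,y)$ is stable for each $\zeta\in\T$ with $P(\zeta)\ne0$.

\begin{theorem}\label{T-all}
For every $\ell$, the set of Salem polynomials of length $\ell$ is a disjoint union of finitely many families. There is an algorithm which, given $\ell$, finds their generators.

The generator of any family of Salem polynomials is stable, and if $P$ is its initial block then $P^*$ is, up to sign, a Pisot or Salem polynomial.
\end{theorem}

The closest earlier result is due to Rubin \cite[Theorem 1.2]{Rubin}.
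He shows that the Salem numbers of bounded shortness \emph{below the smallest Pisot number} lie, with finitely many exceptions, in finitely many one-parameter families, which satisfy the case $r=1$ of the stability condition. His proof does not compute the families or the exceptions.
Theorem \ref{T-all} places no restriction on the Salem number and is effective.
As in \cite{Rubin}, and in the work on closed sets of Mahler measures in \cite{DS,Smyth}, the Boyd--Lawton limit theorem is a main tool.
The appearance of stability parallels the theorem of Alon, Cohen and Vinzant \cite{ACV} that real-rooted exponential polynomials are restrictions of Lee--Yang polynomials.

\subsection{The number of parameters}
Let $\mathcal N_\ell(D)$ be the number of Salem polynomials of length $\ell$ and degree at most $D$.

\begin{theorem}\label{T-rank}
For $\ell\ge5$, the largest rank of a family of Salem polynomials of length $\ell$ is
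\[
r(\ell)=\begin{cases}\lfloor\ell/4\rfloor&\text{if $\ell$ is even,}\\ \lfloor(\ell-3)/4\rfloor&\text{if $\ell$ is odd.}\end{cases}
\]
There is a computable rational number $\gamma_\ell>0$ such that
\[
\mathcal N_\ell(D)=\gamma_\ell D^{r(\ell)}+O_\ell(D^{r(\ell)-1}).
\]
\end{theorem}

Thus $5$ is the only length with a finite nonempty list, and $6$, $7$ and $9$ are the only other lengths for which one parameter is enough.

\subsection{Length 7, and lengths divisible by 4}
In these cases we can write down the families of largest rank.

\begin{theorem}\label{T-7}
All but finitely many Salem polynomials of length $7$ belong to the six families
\begin{align*}
&z^{2n}-2z^{2n-1}\pm z^n-2z+1&&(n\ge2),\\
&z^{2n}-z^{2n-1}-z^{2n-2}\pm z^n-z^2-z+1&&(n\ge3),\\
&z^{2n}-z^{2n-1}-z^{2n-3}\pm z^n-z^3-z+1&&(n\ge4).
\end{align*}
Each of these is a Salem polynomial, except for $z^4-2z^3-z^2-2z+1$.
\end{theorem}

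\begin{theorem}\label{T-4r}
Fix $r\ge2$, and consider the polynomials of the following two types, all signs being independent.
\begin{enumerate}
\item[(I)] $Q(z)\pm z^NQ(1/z)$, where $Q=P\pm z^{a_1}\pm\dots\pm z^{a_{r-1}}$ with $2<a_1<\dots<a_{r-1}<N/2$, and $P$ is $1-rz$ or $1-(r-1)z-z^2$.
\item[(II)] For $r\ge3$ only, with $x_i=\pm z^{n_i}$ and $0<n_1<\dots<n_r$,
\[
1-(r-1)z+z\sum_{i=1}^rx_i-x_1\cdots x_r\Big(z-(r-1)+\sum_{i=1}^r\frac1{x_i}\Big).
\]
\end{enumerate}
In degrees at most $D$, this set differs from the set of Salem polynomials of length $4r$ by $O_r(D^{r-1})$ polynomials. Consequently $\gamma_8=2$, and
\[
\gamma_{4r}=\frac4{r!}+\frac{2^r}{(r!)^2}\qquad(r\ge3).
\]
\end{theorem}

So $\gamma_5,\gamma_6,\gamma_7,\gamma_8$ are $17,12,3,2$.
The algorithm of Theorem \ref{T-all} is not practical as it stands, and we have not listed the sporadic polynomials for any $\ell\ge7$.

\section{Preliminary results}

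We begin with two quoted results.
Let $m(F)$ be the logarithmic Mahler measure of $F$, that is, the mean of $\log|F|$ over the unit torus.
For a polynomial in one variable with $P(0)=1$, Jensen's formula says that $m(P)$ is the sum of $\log(1/|x|)$ over the zeros $x\in\D$.

For an integer $H\ge1$, call $n\in\N^r$ \emph{$H$-generic} if $k_0+k_1n_1+\dots+k_rn_r\ne0$ whenever the $k_i$ are integers with $0<\max|k_i|\le H$. In particular every $n_i$ then exceeds $H$.
The next lemma is Lawton's theorem \cite{Lawton}, in the effective form given by the explicit error term of \cite[Theorem 4.1]{BGMP}.

\begin{lemma}\label{L-Lawton}
Given a generator $F$ and a rational $\delta>0$, one can compute $H$ such that $|m(F_n)-m(F)|<\delta$ for all $H$-generic $n$. In particular, $m(F)$ can be computed to any accuracy.
\end{lemma}

A subset of $\N^k$ is \emph{definable} if it is described by linear equations and inequalities over $\Z$, using Boolean operations and quantifiers.

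\begin{lemma}[{\cite{GS,ES}}]\label{L-semilinear}
A definable set is a finite disjoint union of sets $v_0+\N v_1+\dots+\N v_s$, where $v_i\in\N^k$ and $v_1,\dots,v_s$ are linearly independent.
\end{lemma}

Such a decomposition can be found by search, since equality of definable sets is decidable by Presburger's theorem.
Next we collect some basic facts about stability.

\begin{lemma}\label{L-stable}
Let $G\in\mathbb C[y_1,\dots,y_r]$.
\begin{enumerate}
\item[(i)] $G$ is stable if and only if $G(vu)\ne0$ for all $v\in\D$ and $u\in\T^r$.
\item[(ii)] Suppose that $G$ is stable, and that $w\in\Z^r$ gives each monomial $y^\alpha$ of $G$ a weight $w\cdot\alpha$ in $\{0,\dots,q\}$. Let $G_j$ be the part of $G$ of weight $j$. Then $\sum_jG_j(y)v^j\ne0$ for $y\in\D^r$ and $|v|\le1$. Hence $G_0$ is stable, and $|G_j|\le\binom qj|G_0|$ on $\T^r$.
\item[(iii)] If $G=c_0+\sum_{i=1}^tc_iy^{\alpha_i}$ is stable and the $\alpha_i$ are linearly independent, then $|c_0|\ge\sum_{i=1}^t|c_i|$.
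\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that the condition holds, and expand $1/G=\sum_jK_j$ near $0$, with $K_j$ homogeneous of degree $j$. For each $\rho<1$, Cauchy's estimate for $1/G(vu)$ gives $K_j=O(\rho^{-j})$ on $\T^r$, and hence on the closed polydisc. So the series converges locally uniformly on $\D^r$, and $G$ is stable. The converse is clear.

(ii) For $|v|=1$ the sum is $G(v^{w_1}y_1,\dots,v^{w_r}y_r)\ne0$. Its number of zeros $v\in\D$ is therefore independent of $y\in\D^r$, and at $y=0$ there are none. So the sum is $G_0(y)\prod_{i=1}^q(1-b_iv)$ with $G_0(y)\ne0$ and $|b_i|<1$. The inequalities follow on $\D^r$, and on $\T^r$ by continuity.

(iii) Choose $u\in\T^r$ with every $c_iu^{\alpha_i}/c_0$ real and nonpositive. Then $G(\rho u)/c_0$ is real and nonzero for $0\le\rho<1$, so its value at $\rho=1$ is nonnegative.
\end{proof}

\begin{lemma}\label{L-cone}
Let $\mathcal B$ be a finite, linearly dependent set of nonzero vectors in $\N^r$. Then some facet of the cone generated by $\mathcal B$ omits at least two members of $\mathcal B$.
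\end{lemma}

\begin{proof}
The cone is pointed, so if it has dimension $h$ it has at least $h$ facets. Suppose that each omits just one member. Different facets omit different members, and an omitted member is outside the span of all the others. So at least $h$ members take part in no linear relation. These form a basis for the span of $\mathcal B$, and any further member would give a relation involving one of them. Thus $\mathcal B$ is independent, a contradiction.
\end{proof}

Our constructions use Salem's Rouch\'e argument (see \cite[Proposition 2.5(i)]{MS}) in the following form.

\begin{lemma}\label{L-construct}
Let $Q_\rho$, $0\le\rho\le1$, be a continuous path of real polynomials of degree less than $N$ with $Q_\rho(0)=1$. Suppose that $Q_0$ has exactly one zero in $\D$, and that $Q_\rho$ has no zero on $\T$ for $\rho<1$. Then $Q_1(z)\pm z^NQ_1(1/z)$ has at most one zero in $\D$.
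\end{lemma}

\begin{proof}
For $\rho<1$ the polynomial $Q_\rho$ has exactly one zero in $\D$, and by Rouch\'e's theorem so has $Q_\rho(z)\pm\rho z^NQ_\rho(1/z)$. Let $\rho\to1$.
\end{proof}

Usually we take $Q_\rho=P+\rho R$, where $P\ne0$ and $|R|\le|P|$ on $\T$.

\begin{lemma}\label{L-three}
Among the Pisot polynomials of length $3$, the minimum modulus on $\T$ is $1$ for $z-2$ and $z^2-z-1$, lies in $(1/2,1)$ for $z^3-z^2-1$, and is less than $1/2$ for the others.
\end{lemma}

\begin{proof}
The first two cases are clear. Put $X=z+1/z\in[-2,2]$. Then $|z^3-z^2-1|^2=1+2X+X^2-X^3$ has minimum $0.36\dots$, at $X=(1-\sqrt7)/3$.
By \cite[Lemma 2.6]{MS} the others are $z^3-z-1$, $z^4-z^3-1$ and $z^5-z^4-1$.
Now $|z^3-z-1|^2=5+4X-X^2-X^3$ is $1/8$ at $X=-3/2$, and $|z^4-z^3-1|^2=1-4X+4X^2+X^3-X^4$ is $1/16$ at $X=1/2$. Finally $z^5-z^4-1$ vanishes at $e^{\pi i/3}$.
\end{proof}

\section{Proof of Theorem \ref{T-6}}

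Suppose that $f$ is a Salem polynomial of length $6$ and degree $N$, with Salem number $\tau=e^\la\le1.01$. Thus $\la<0.01$. We show by an arithmetic argument that $N\la$ is large, and then find a second zero of $f$ in $\D$.

Let $f^*=\eps f$ and $E_j=z^j+\eps z^{N-j}$. Then $f=E_0\pm E_a\pm E_b$ with $1\le a\le b\le N/2$, where $b<N/2$ if $\eps=-1$. On $(0,1)$ we have $E_0>E_a\ge E_b>0$, so $f(1/\tau)=0$ forces both signs to be minus. With $c=N-2b$, this gives
\begin{equation}\label{E-f6}
f(z)=(1-z^a)(1-\eps z^{N-a})-z^b(1+\eps z^c).
\end{equation}

Let $d$ be the degree of $\tau$, which is even. Voutier \cite[Corollary 2 and Section 3]{Vou} proved that the logarithmic Mahler measure of an algebraic number of degree $d\ge2$, other than a root of unity, exceeds $2/(\log3d)^3$, and exceeds $0.56(\log\log d/\log d)^3$ if $22\le d\le190$. The first bound is greater than $0.01$ for $d<22$, and so is the second throughout its range. Hence $d\ge192$.

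We now use Dobrowolski's congruence \cite{Dob79}. Since $f(z^{17})\equiv f(z)^{17}\pmod{17}$, the number $f(\tau^{17})$ lies in $17\Z[\tau]$. It is nonzero, as $\tau$ is the only zero of $f$ outside the unit circle. Taking norms gives $17^d\le6^d\tau^{17N}$, so that $N\la\ge\frac{192}{17}\log\frac{17}6>11.76$.

Put $\sigma=\la/2$ and
\[
A=e^{-a\sigma},\quad B=e^{-b\sigma},\quad C=e^{-c\sigma},\quad E=e^{-(N-a)\sigma},\quad\beta=b\sigma=\log(1/B).
\]
Then $E\le B\le A$, and our bound and \eqref{E-f6} give
\begin{equation}\label{E-ABC}
AE=B^2C<\frac1{350},\qquad(1-A^2)(1-\eps E^2)=B^2(1+\eps C^2).
\end{equation}
In particular $E^2<1/350$, so that $1-A^2\le2.01B^2\le2.01A^2$. Hence $A>1/2$ and $E<0.006$.

For $\re t>0$ define, with principal logarithms,
\[
\Psi(t)=bt+\log(1-e^{-at})+\log(1-\eps e^{-(N-a)t})-\log(1+\eps e^{-ct}).
\]
By \eqref{E-f6}, $f(e^{-t})=0$ if and only if $\Psi(t)\in2\pi i\Z$. This happens only at the points $t=\la+2\pi ik$, where $\Psi(t)=2\pi ikb$. So $\Psi$ omits the value $2\pi ij$ for every integer $j$ not divisible by $b$.

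We shall find such a $j$, and $\theta_-<\theta_+$, for which
\begin{align}
&\im\Psi(s+i\theta_-)\le2\pi j\le\im\Psi(s+i\theta_+)&&(s\ge\sigma),\label{E-horiz}\\
&\re\Psi(\sigma+i\theta)<0&&(\theta_-\le\theta\le\theta_+).\label{E-vert}
\end{align}
Since $\re\Psi(t)\to\infty$ as $\re t\to\infty$, the Poincar\'e--Miranda theorem, applied on a long rectangle, then shows that $\Psi$ takes the value $2\pi ij$. This will be the required contradiction.

For \eqref{E-horiz}, note that the imaginary part of the first logarithm at $s+i\theta$ has the sign of $\sin a\theta$, while the other two together contribute at most
\[
\eta:=\arcsin C+\arcsin E
\]
in modulus. For \eqref{E-vert}, note that for $t=\sigma+i\theta$ and any $\theta_0\in(2\pi/a)\Z$,
\begin{equation}\label{E-est}
e^{\re\Psi(t)}\le\frac{1.006\,|1-e^{-at}|}{B\,|1+\eps e^{-ct}|},\qquad
|1-e^{-at}|^2\le(1-A)^2+Aa^2(\theta-\theta_0)^2.
\end{equation}
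Also $\sqrt A\,a\sigma\le2\sqrt A\sinh(a\sigma/2)=1-A$. There are two cases.

\medskip
(a) \emph{The case $C\le1/5$.}
From \eqref{E-ABC} and $B\le A$ we have $0.96B^2\le(1-B^2)(1+E^2)$. So $B<0.72$, $\beta>0.32$ and $b>64$. Also $1-A^2\le1.041B^2$, whence $A>0.67$ and
\[
\mu:=\frac{1-A}B\le\frac{1.041B}{1+A}<0.45.
\]
Moreover $\eta<0.21$, and $0.99\la\le1-e^{-\la}\le1-A^2$ gives $\la<1.1B^2$. It follows that
\[
\frac{2\pi}{bB}=\frac{\pi\la}{\beta B}<0.16.
\]
Indeed, for $B\le0.1$ use $\la<1.1B^2$ and $\beta>2.3$, and for $0.1\le B\le0.72$ use $\la<0.01$ and $\beta B>0.23$.

Choose integers $j,k$ with $b\nmid j$ and $aj-bk\in\{0,1\}$. The value $0$ is possible if $\gcd(a,b)>1$, and the value $1$ otherwise. Put
\[
\theta_0=\frac{2\pi k}a,\qquad\theta_\pm=\theta_0\pm\frac{2\pi/a+\eta}b.
\]
Then $b\theta_-\le2\pi j-\eta$, $b\theta_+\ge2\pi j+\eta$ and $a|\theta_\pm-\theta_0|<\pi$, so \eqref{E-horiz} holds. For $\theta_-\le\theta\le\theta_+$,
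\[
\frac{\sqrt A\,a|\theta-\theta_0|}B\le\frac{2\pi}{bB}+\frac{\mu\eta}\beta<0.46.
\]
By \eqref{E-est}, $e^{\re\Psi}\le1.006\,(0.45^2+0.46^2)^{1/2}/0.8<1$, which is \eqref{E-vert}.

\medskip
(b) \emph{The case $C>1/5$.}
Now $B^2<1/70$, so $B<0.12$, $\beta>2.12$ and $A>0.985$. From \eqref{E-ABC},
\[
1-A\le0.504B^2(1+\eps C^2).
\]
Take $j=1$, $\theta_-=\theta_0=0$ and $\theta_+=(2\pi+\eta)/b<7.9/b$.
Since $a/b=\log(1/A)/\beta<0.01$, we have $b>1$ and $a\theta_+<\pi$. As $\Psi$ is real on the real axis, \eqref{E-horiz} holds.
For $0\le\theta\le\theta_+$, \eqref{E-est} gives $|1-e^{-at}|\le(1-A)(1+(7.9/\beta)^2)^{1/2}<3.86(1-A)$, and so
\[
e^{\re\Psi(t)}<0.24X,\qquad\text{where }X=\frac{1+\eps C^2}{|1+\eps e^{-ct}|}.
\]
If $\eps=-1$ then $X\le1+C\le2$. If $\eps=1$ and $C\le1/2$ then $X\le5/2$.
If $\eps=1$ and $C>1/2$ then $B^2<1/175$ and $c/b<\log4/\log175<0.27$. Hence $0\le c\theta<2.2$, so $|1+e^{-ct}|\ge\sin2.2>0.8$ and again $X\le5/2$. Thus \eqref{E-vert} holds.

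\medskip
This proves that $\tau>1.01$. The other assertions follow from Theorems 1 and 2 and Tables 1 and 2 of \cite{MS}. \qed

\section{Proof of Theorem \ref{T-all}: finding the families}

The main point is that all sufficiently generic members of a family behave alike.

\begin{prop}\label{P-generic}
Let $F$ be a generator with initial block $P$, and suppose that $F_n^*=\pm F_n$ for all $n$. Consider the conditions
\begin{enumerate}
\item[(i)] $F$ is stable;
\item[(ii)] $P$ has exactly one zero $x$ in $\D$, and $x>0$;
\item[(iii)] $x+1/x\notin\Z$, or $F(x,y)$ is not identically zero.
\end{enumerate}
One can decide whether they all hold, and one can compute $H$ with the following property. If they all hold then $F_n$ is a Salem polynomial for every $H$-generic $n$, and otherwise it is a Salem polynomial for no $H$-generic $n$.
\end{prop}

\begin{proof}
Condition (i) is a first-order statement about real numbers, so is decidable by Tarski's theorem. The other two concern given algebraic numbers. For rank $0$ the proposition is \eqref{E-crit}, so let the rank be $r\ge1$. Write $F=\sum_\alpha P_\alpha(z)y^\alpha$, with $P_0=P$. For $H$-generic $n$,
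\begin{equation}\label{E-close}
|F_n(z)-P(z)|\le L(F)|z|^H\qquad(z\in\D).
\end{equation}
Each requirement below that $H$ be large is effective.

Suppose first that $F$ is not stable. Jensen's formula for $v\mapsto F(\zeta,vu)$ shows that $\delta:=m(F)-m(P)$ is the mean, over $(\zeta,u)\in\T\times\T^r$, of
\[
\sum_{v\in\D,\ F(\zeta,vu)=0}\log(1/|v|).
\]
By Lemma \ref{L-stable}(i) this sum is positive at some $(\zeta,u)$ with $P(\zeta)\ne0$, and hence near that point. So $\delta>0$.
Put $R=\exp(-m(P)-\delta/2)<1$. Then $P$ has no zero in $|z|\le R$, and by \eqref{E-close} neither has $F_n$ when $H$ is large.
On the other hand, Lemma \ref{L-Lawton} gives $m(F_n)>\log(1/R)$ for large $H$. So $F_n$ has at least two zeros in $\D$, and is not a Salem polynomial.

Now suppose that $F$ is stable, and let $P$ have $\kappa$ zeros in $\D$.
Lemma \ref{L-stable}(ii), with $w=(1,\dots,1)$, shows that each $P_\alpha/P$ is bounded on $\T$. So the factor $U$ of $P$ formed from its zeros on $\T$ divides $F$ over $\mathbb C$.
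For $\widetilde F=F/U$ we have $\widetilde F(\zeta,0)\ne0$ on $\T$, so by Hurwitz's theorem $\widetilde F(\zeta,y)$ is stable for \emph{every} $\zeta\in\T$.
Thus for $0\le\rho<1$ the polynomial $\widetilde F(z,\rho z^{n_1},\dots,\rho z^{n_r})$ has no zero on $\T$, and therefore has $\kappa$ zeros in $\D$.
Letting $\rho\to1$, we see that $F_n$ has at most $\kappa$ zeros in $\D$.
By \eqref{E-close} and Rouch\'e's theorem, for large $H$ it has exactly $\kappa$, and they are as close as we please to those of $P$.

If (ii) fails, then so does \eqref{E-crit}. If (ii) holds, then for large $H$ the zero $x_n\in\D$ of $F_n$ is positive, and $x_n+1/x_n$ can be an integer only if $x_n=x$.
This settles the matter when $x+1/x\notin\Z$, and also when $F(x,y)$ vanishes identically.
In the remaining case, consider $F_n(x)=\sum_\alpha P_\alpha(x)x^{\alpha\cdot n}$. For large $H$ the exponents $\alpha\cdot n$ differ pairwise by more than $H$, so the nonzero term of least exponent outweighs the rest. Hence $x_n\ne x$, and \eqref{E-crit} holds.
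\end{proof}

We can now describe the algorithm. There are finitely many lists of nonzero integers $c_0=1,c_1,\dots,c_k=\pm1$ with $\sum|c_j|=\ell$ and $c_{k-j}=c_kc_j$. For each of them, apply Lemma \ref{L-semilinear} to the set of exponents satisfying
\[
0=a_0<a_1<\dots<a_k,\qquad a_j+a_{k-j}=a_k.
\]
In each piece, $v_0$ has strictly increasing coordinates and the other $v_i$ have weakly increasing coordinates. We have therefore partitioned the polynomials $f=\pm f^*$ of length $\ell$ with $f(0)=1$ into finitely many families.

Given one of these, of rank $r$, compute $H$ as in Proposition \ref{P-generic}.
The set of $H$-generic $n\in\N^r$ and its complement are both definable, so Lemma \ref{L-semilinear} splits each of them into finitely many pieces, and each piece parametrises a family.
The generic pieces are output if (i)--(iii) hold, and are discarded otherwise.
The other pieces lie in finitely many hyperplanes, so have rank less than $r$, and we repeat the process on them. In rank $0$ there are no such pieces, so the process ends.

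Finally, generic vectors exist for every $H$, so the generator of any family of Salem polynomials satisfies (i) and (ii). The monic polynomial $P^*$ then has $1/x$ as its only zero outside the unit circle, and $P^*(0)\ne0$. By Kronecker's theorem it is, up to sign, a Pisot or Salem polynomial. \qed

\section{Proof of Theorem \ref{T-rank}}\label{S-rank}

Let $F$ generate a family of Salem polynomials of length $\ell$ and rank $r\ge1$. Write
\[
F=\sum_{\alpha\in\mathcal A}P_\alpha(z)y^\alpha,
\]
where the \emph{blocks} $P_\alpha$ are nonzero and $P_0=P$. By Proposition \ref{P-generic}, $F$ is stable and $P$ has a zero in $(0,1)$. So $P$ has coefficients of both signs, and
\begin{equation}\label{E-LP}
L(P)\ge|P(1)|+2,\qquad L(P)\ge3.
\end{equation}
Let $d$ be the largest vector in $\mathcal A$. Since $F_n^*=\pm F_n$ for all $n$, we have $\mathcal A=d-\mathcal A$ and $L(P_{d-\alpha})=L(P_\alpha)$.
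Thus $\mathcal A$ consists of the pair $\{0,d\}$, some number $p$ of other pairs $\{\alpha,d-\alpha\}$, and perhaps the centre $d/2$. Put $C=P_{d/2}$, or $C=0$ if $d/2\notin\mathcal A$.

Choose a facet $\Phi_0$ of the cone generated by $\mathcal A$, with inward normal $w\in\Z^r$.
Since $0\le w\cdot\alpha\le w\cdot d$ on $\mathcal A$, we have $w\cdot d>0$. So $\Phi_0$ contains at most one point of each pair, and does not contain the centre. Let it contain $s\le p$ nonzero points of $\mathcal A$.

Using Lemma \ref{L-cone}, form a chain $\Phi_0\supset\Phi_1\supset\dots\supset\Phi_e$, in which each cone is a facet of the previous one and omits at least two of its points of $\mathcal A$. We stop when the nonzero points of $\mathcal A$ in $\Phi_e$ are linearly independent. Call them $\beta_1,\dots,\beta_t$. Then
\begin{equation}\label{E-count}
t=r-1-e,\qquad s\ge t+2e.
\end{equation}
By repeated use of Lemma \ref{L-stable}(ii), the part of $F(\zeta,y)$ supported on $\Phi_j$ is stable whenever $\zeta\in\T$ and $P(\zeta)\ne0$. So by Lemma \ref{L-stable}(iii) and continuity,
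\begin{equation}\label{E-dom}
|P|\ge\sum_{i=1}^t|P_{\beta_i}|\qquad\text{on }\T.
\end{equation}

For nonzero $R\in\Z[z]$ the number $L(R)+|R(1)|$ is positive and even, so is at least $2$. The $\beta_i$ belong to different pairs. Hence \eqref{E-LP}, \eqref{E-dom} at $z=1$, and \eqref{E-count} give
\begin{equation}\label{E-main}
\begin{split}
\ell-L(C)&\ge2L(P)+2\sum_{i=1}^tL(P_{\beta_i})+2(p-t)\\
&\ge4+2\sum_{i=1}^t\big(|P_{\beta_i}(1)|+L(P_{\beta_i})\big)+2(p-t)\\
&\ge4+2t+2p\ \ge\ 4r+2(p-s).
\end{split}
\end{equation}
In particular $\ell\ge4r$.

Suppose that $\ell$ is odd, so that $L(C)$ and $C(1)$ are odd. If $p>s$ then \eqref{E-main} gives $\ell\ge4r+3$.
If $p=s$, then the only weights $w\cdot\alpha$ on $\mathcal A$ are $0$, $q/2$ and $q=w\cdot d$, and only the centre has weight $q/2$.
Fix $\zeta\in\T$ with $P(\zeta)C(\zeta)\ne0$, and apply Lemma \ref{L-stable}(ii) to $G=F(\zeta,y)$. The sum there is a quadratic in $v^{q/2}$, so $|G_0|\ge|C(\zeta)|/2$ on $\T^r$.
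By the minimum modulus principle for $v\mapsto G_0(vu)$, and Lemma \ref{L-stable}(i), $G_0-\xi$ is stable for every constant $\xi$ with $|\xi|<|C(\zeta)|/2$.
Passing down the chain with $G_0-\xi$ in place of $G_0$, we sharpen \eqref{E-dom} to
\begin{equation}\label{E-dom2}
|P|\ge\tfrac12|C|+\sum_{i=1}^t|P_{\beta_i}|\qquad\text{on }\T.
\end{equation}
By integrality, $|P(1)|\ge1+\sum|P_{\beta_i}(1)|$. This gains $2$ in \eqref{E-main}, and again $\ell\ge4r+3$.
So in all cases $r\le r(\ell)$.

To see that the bound is attained, take $r\ge1$, $c\in\{0,1\}$, an integer $q\ge\max(2,r+c)$, and
\[
f=Q(z)+z^{2n}Q(1/z),\qquad Q=1-qz+z^{a_1}+\dots+z^{a_{r-1}}+\tfrac c2z^n,
\]
where $H<a_1<\dots<a_{r-1}<n$. These polynomials form a family of rank $r$ and length $2(q+r)+c$.
Since $|1-qz|\ge q-1\ge r-1+c/2$ on $\T$, Lemma \ref{L-construct} shows that $f$ has at most one zero in $\D$. For large $H$ it has a zero close to $1/q$, so \eqref{E-crit} holds.
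The choices $(q,c)=(r+1,0)$, $(r+1,1)$, $(r+2,1)$ and, for $r\ge2$, $(r,0)$ give the lengths $4r+2$, $4r+3$, $4r+5$ and $4r$.
This covers every $\ell\ge6$. For $\ell=5$ take $z^4-z^3-z^2-z+1$.

Finally, $\deg F_n=e_k+d\cdot n$, and all coordinates of $d$ are positive since $\mathcal A$ spans $\R^r$. So a family of rank $r$ has $D^r/(r!\,d_1\cdots d_r)+O(D^{r-1})$ members of degree at most $D$.
Now sum over the families of Theorem \ref{T-all}. The examples above show that at least one of them has rank $r(\ell)$. \qed

\section{Proofs of Theorems \ref{T-7} and \ref{T-4r}: the families of largest rank}

We keep the notation of Section \ref{S-rank}.

\subsection{Length 7}
An infinite family of length $7$ has rank $1$. By \eqref{E-LP} it has $L(P)=3$, $p=s=0$ and $L(C)=1$. The presence of a central term forces $F_n^*=F_n$.
By Theorem \ref{T-all}, $P^*$ is a Pisot polynomial, being too short to be a Salem polynomial.
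By \eqref{E-dom2} and Lemma \ref{L-three}, it is $z-2$, $z^2-z-1$ or $z^3-z^2-1$. So the family is contained in one of the six in Theorem \ref{T-7}, and by Theorem \ref{T-all} only finitely many Salem polynomials of length $7$ remain.

Conversely, Lemma \ref{L-construct} with $Q_\rho=P\pm\rho z^n/2$ shows that each listed polynomial $f$ has at most one zero in $\D$. Also $f(1)<0$. Except for
\[
z^4-2z^3-z^2-2z+1=(z^2-3z+1)(z^2+z+1),
\]
one checks directly that $f(0.39)>0$. So $f$ has a zero $x\in(0.39,1)$. Then $2<x+1/x<3$, and \eqref{E-crit} holds. \qed

\subsection{Lengths divisible by 4}
Let $F$ have rank $r\ge2$ and length $4r$. Then equality holds throughout \eqref{E-main}, \emph{for every choice of the chain}.
So $C=0$ and $p=s$, each step of the chain omits exactly two points, and their blocks are monomials with coefficient $\pm1$.
Writing $F^{(j)}$ for the part of $F$ supported on $\Phi_j$, we see that each member of the family is $Q(z)\pm z^NQ(1/z)$, with $Q$ a specialisation of $F^{(0)}$. Moreover
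\[
L(P)=|P(1)|+2,\qquad|P(1)|=\sum_{i=1}^t|P_{\beta_i}(1)|,
\]
and each $P_{\beta_i}$ has the form $\pm z^a$ or $z^a-z^b$.

\medskip
\emph{The initial block.}
Since $L(P)\ge3$, we have $P(1)\ne0$, so $|P(e^{i\psi})|=|P(1)|+O(\psi^2)$. A block $z^a-z^b$ would then violate \eqref{E-dom} for small $\psi$.
So every $P_{\beta_i}$ is a monomial, $|P(1)|=t\ge1$, and $|P|\ge t$ on $\T$.
As $P$ has just one zero $x$ in $\D$, and $x>0$, we have $P(1)=-t$. Since $L(P)=t+2$, it follows that $P=1-z^{b_0}-\dots-z^{b_t}$ with all $b_i\ge1$. We claim that
\begin{equation}\label{E-P}
P=1-(t+1)z\quad\text{or}\quad P=1-tz-z^2.
\end{equation}
For $t=1$ this is Lemma \ref{L-three}. For $t\ge2$, note that $1/x=e^{m(P)}>t$. If two of the $b_i$ exceeded $1$, we would have
\[
1\le(t-1)x+2x^2<\frac{t-1}t+\frac2{t^2}\le1.
\]
So $P=1-tz-z^b$. At each $b$th root of unity $\zeta$ the function $|P|$ attains its minimum $t$ on $\T$, so $\zeta P'(\zeta)/P(\zeta)=1+b/(t\zeta)$ is real. Hence $b\le2$, which proves \eqref{E-P}.

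If $e=0$ then $t=r-1$. Replacing terms of $Q$ by their reflections where necessary, we see that all but $O(D^{r-1})$ members of the family of degree at most $D$ are of type (I).

\medskip
\emph{The case $e\ge1$.} Write
\[
F^{(e)}=P+M_1+\dots+M_t,\qquad F^{(e-1)}=F^{(e)}+M_0+M',
\]
where the $M_i$ and $M'$ are monomials in $z,y$ with coefficients $\pm1$, and with $y$-exponents $\beta_i$ and $\beta'$.
By independence there is a point of $\T^{1+r}$ at which $z=M_1=\dots=M_t=1$, and $F^{(e)}$ vanishes there.
Apply Lemma \ref{L-stable}(ii) to the facet $\Phi_e$ of $\Phi_{e-1}$. If $M_0$ and $M'$ had different weights, it would give $1\le|F^{(e)}|$ on $\T^{1+r}$. So they have the same weight, and
\begin{equation}\label{E-binom}
|M_0+M'|\le|F^{(e)}|\qquad\text{on }\T^{1+r}.
\end{equation}
Near our point write $z=e^{i\psi}$, $M_j=e^{i\phi_j}$ $(1\le j\le t)$ and $-M'/M_0=e^{i\chi}$, where $\psi$, $\phi_j$ and $\chi$ are linear forms in local angular coordinates.
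To first order \eqref{E-binom} says that $|\chi|\le|P'(1)\psi+\sum\phi_j|$. So for some real $\kappa$,
\begin{equation}\label{E-chi}
\chi=\kappa\Big(P'(1)\psi+\sum_{j=1}^t\phi_j\Big),\qquad\beta'=\beta_0+\kappa(\beta_1+\dots+\beta_t).
\end{equation}
Here $\kappa\ne0$, and after interchanging $M_0$ and $M'$ if necessary, $\kappa>0$.
Thus $\Phi_{e-1}$ is generated by the independent vectors $\beta_0,\dots,\beta_t$, and we could have ended the chain by omitting $\beta'$ and $\beta_1$ instead.
The same argument then shows that $\beta'-\beta_1$ is a multiple of $\beta_0+\beta_2+\dots+\beta_t$. Hence $\kappa=1$, and
\[
M'=-z^{P'(1)}M_0M_1\cdots M_t.
\]

Suppose that $P=1-tz-z^2$. Then $F^{(e)}$ also vanishes where $z=M_1=\dots=M_t=-1$. Expanding \eqref{E-binom} about such a point gives
\[
\Big|(t+2)\psi-\sum\phi_j\Big|\le\Big|(t-2)\psi-\sum\phi_j\Big|,
\]
which is impossible because $\psi$ and $\sum\phi_j$ are independent.
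So $P=1-(t+1)z$, and on writing $M_i=zx_{i+1}$ we obtain
\begin{equation}\label{E-QII}
F^{(e-1)}=1-(t+1)z+z(x_1+\dots+x_{t+1})-x_1\cdots x_{t+1}.
\end{equation}
This vanishes to second order at a point of $\T^{1+r}$ where $z=x_1=\dots=x_{t+1}=1$.
If $e\ge2$, the argument for \eqref{E-binom} would bound the modulus of a binomial by $|F^{(e-1)}|$. That cannot happen, since a binomial vanishes to order at most one on the torus.

Hence $e=1$ and $t+1=r-1\ge2$. Let $Q$ be a specialisation of \eqref{E-QII}, and define $x_r$ by $\eps z^N=-zx_1\cdots x_r$. Then $Q(z)+\eps z^NQ(1/z)$ is, after reordering the $x_i$, of type (II).
The families of smaller rank in Theorem \ref{T-all} contribute only $O(D^{r-1})$ polynomials.

\medskip
\emph{The converse.}
For type (I) we have $|P|\ge r-1$ on $\T$, so Lemma \ref{L-construct} applies. For type (II), let
\[
V(u_1,\dots,u_r)=r-1-(u_1+\dots+u_r)+u_1\cdots u_r.
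\]
By the Grace--Walsh--Szeg\H o theorem, every value taken on $\D^r$ by a symmetric polynomial of degree one in each variable is also taken at a point $(v,\dots,v)$ with $v\in\D$. Since
\[
V(v,\dots,v)=(1-v)\big(r-(1+v+\dots+v^{r-1})\big)\ne0\qquad(v\in\D),
\]
$V$ is stable. As $r\ge3$, we have $V(u_1,0,\dots,0)\ne0$ for $u_1\in\T$, so by Hurwitz's theorem $V$ has no zero on $\T\times\D^{r-1}$. Thus Lemma \ref{L-construct} applies to
\[
Q_\rho(z)=-zV(1/z,\rho x_1,\dots,\rho x_{r-1}).
\]

Polynomials of both types therefore have at most one zero in $\D$.
If the parameters avoid a suitable finite set of hyperplanes, the length is $4r$, and there is a zero close to the zero $x\in(0,1)$ of the initial block.
Here $x+1/x$ is one of
\[
r+\frac1r,\qquad\sqrt{(r-1)^2+4},\qquad r-1+\frac1{r-1}\quad(r\ge3),
\]
and none of these is an integer. So \eqref{E-crit} holds.

Off finitely many hyperplanes, the polynomial also determines its type and parameters. These can be read from the initial block, the next $r-1$ terms, and the leading term.
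Up to an error $O(D^{r-1})$, the number of type (I) with degree at most $D$ is therefore
\[
2\cdot2\cdot2^{r-1}\sum_{N\le D}\frac{(N/2)^{r-1}}{(r-1)!}=\frac{4D^r}{r!}+O(D^{r-1}).
\]
A polynomial of type (II) has degree $1+n_1+\dots+n_r$, so there are $2^rD^r/(r!)^2+O(D^{r-1})$ of these. This completes the proof of Theorem \ref{T-4r}. \qed

\begin{thebibliography}{99}

\bibitem{ACV} L. Alon, A. Cohen and C. Vinzant, \emph{Every real-rooted exponential polynomial is the restriction of a Lee--Yang polynomial}, arXiv:2303.03201.

\bibitem{BGMP} F. Brunault, A. Guilloux, M. Mehrabdollahei and R. Pengo, \emph{Limits of Mahler measures in multiple variables}, Ann. Inst. Fourier \textbf{74} (2024); arXiv:2203.12259.

\bibitem{Dob79} E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem{Dob06} E. Dobrowolski, \emph{Mahler's measure of a polynomial in terms of the number of its monomials}, Acta Arith. \textbf{123} (2006), 201--231.

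\bibitem{DS} E. Dobrowolski and C. Smyth, \emph{Mahler measures of polynomials that are sums of a bounded number of monomials}, Int. J. Number Theory \textbf{13} (2017); arXiv:1606.04376.

\bibitem{ES} S. Eilenberg and M. P. Sch\"utzenberger, \emph{Rational sets in commutative monoids}, J. Algebra \textbf{13} (1969), 173--191.

\bibitem{EM} S. El-Serafy and J. McKee, \emph{Small Mahler measures with bounds on the house and shortness}, Canad. Math. Bull. (2025).

\bibitem{GS} S. Ginsburg and E. H. Spanier, \emph{Semigroups, Presburger formulas, and languages}, Pacific J. Math. \textbf{16} (1966), 285--296.

\bibitem{Lawton} W. M. Lawton, \emph{A problem of Boyd concerning geometric means of polynomials}, J. Number Theory \textbf{16} (1983), 356--362.

\bibitem{MS} J. McKee and C. Smyth, \emph{Short Salem polynomials}, arXiv:2605.19013.

\bibitem{Mig} M. Mignotte, \emph{Entiers alg\'ebriques dont les conjugu\'es sont proches du cercle unit\'e}, S\'eminaire Delange--Pisot--Poitou \textbf{19} (1977/78), Exp. 39.

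\bibitem{Rubin} D. Rubin, \emph{Signed trace residues and cyclotomic sparsity below the smallest Pisot number}, arXiv:2612.41610.

\bibitem{Smyth} C. Smyth, \emph{Closed sets of Mahler measures}, Proc. Amer. Math. Soc. \textbf{146} (2018); arXiv:1606.04338.

\bibitem{Vou} P. Voutier, \emph{An effective lower bound for the height of algebraic numbers}, Acta Arith. \textbf{74} (1996), 81--95; arXiv:1211.3110.

\end{thebibliography}

\end{document}
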